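\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bhn}{\widetilde{\alpha}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{\bfseries A short proof of the bipartite-hole threshold\\ for edge-disjoint Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McDiarmid and Yolov showed in 2017 that a graph whose minimum degree is large in terms of its bipartite-hole-number has many edge-disjoint Hamilton cycles. Let $f(a,k)$ be the smallest minimum degree that guarantees $k$ such cycles when the bipartite-hole-number is at most $a$. Hu, Li and Liu recently proved that $f(a,k)=\Theta\bigl(a+k+ak/\log(k+2)\bigr)$ for $a,k\ge2$. We give a short proof of their theorem from first principles, with explicit constants. For the upper bound, we split one side of a bipartite hole into blocks and choose about $\log k$ of them, each time losing at most half of the other side. For the logarithmic lower bound, we join a clique to a graph with a prescribed number of random edges and compute one expectation.
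\end{abstract}

\section{Introduction}

By a theorem of Dirac \cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Ore \cite{Ore} weakened the hypothesis to one on degree sums, and Chv\'atal and Erd\H{o}s \cite{CE} showed that it is enough for the connectivity to be at least the independence number.

McDiarmid and Yolov \cite{MY} compared the minimum degree $\delta(G)$ with a bipartite analogue of the independence number. Two disjoint vertex sets of sizes $s,t\ge1$ with no edge between them form an \emph{$(s,t)$-bipartite hole}, or \emph{$(s,t)$-hole} for short. The \emph{bipartite-hole-number} $\bhn(G)$ is the minimum of $s+t-1$ over all $s,t\ge1$ for which $G$ has no $(s,t)$-hole.

\begin{theorem}[McDiarmid--Yolov \cite{MY}]\label{thm:MY}
If $k\ge1$ and $G$ is a graph on at least three vertices with $\delta(G)\ge k\bhn(G)+3(k-1)$, then $G$ has $k$ edge-disjoint Hamilton cycles.
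\end{theorem}

This is sharp for $k=1$, and they asked whether it can be improved for larger $k$. Given integers $a,k\ge2$, write $f(a,k)$ for the smallest integer $d$ such that $\bhn(G)\le a$ and $\delta(G)\ge d$ force $k$ edge-disjoint Hamilton cycles in every graph $G$ on at least three vertices. Hu, Li and Liu found the order of this function. Here $\log$ without a subscript is the natural logarithm.

\begin{theorem}[Hu--Li--Liu \cite{HLL}]\label{thm:main}
For some absolute constants $c,C>0$ and all integers $a,k\ge2$,
$$
 c\left(a+k+\frac{ak}{\log(k+2)}\right)\le f(a,k)\le C\left(a+k+\frac{ak}{\log(k+2)}\right).
$$
\end{theorem}

The purpose of this note is to give a simpler proof. It yields the following explicit form, and with it $c=1/33$ and $C=51$.

\begin{theorem}\label{thm:explicit}
For all integers $a,k\ge2$,
$$
 \max\left\{2k,\ \frac{ak}{16\log(k+2)}\right\}\le f(a,k)\le 17k+\frac{51ak}{\log(k+2)}.
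$$
\end{theorem}

We keep the overall plan of the earlier work. Removing Hamilton cycles one at a time while controlling holes goes back to \cite{MY}. From \cite{HLL} we take the ideas of gaining the logarithm in this deletion step, and of obstructing a packing by counting the edges it needs in a sparse random subgraph. The proof differs from that of \cite{HLL} in three ways.

\begin{itemize}
\item The deletion lemma of \cite{HLL} samples a random subset and estimates a hypergeometric probability. The resulting bound is encoded in a max--min function, which is then estimated in turn. We replace all of this by a deterministic halving argument on blocks of vertices (Lemma~\ref{lem:halving}).
\item The upper bound of \cite{HLL} relies on the case $k=1$ of Theorem~\ref{thm:MY}. We need only the classical longest-cycle argument, which we include (Lemma~\ref{lem:cycle}).
\item The lower bound of \cite{HLL} uses three constructions. The main one needs two probabilistic estimates, and treats small $k$ and edge probability $1$ separately. We fix the number of random edges in advance, so that one expectation suffices. Our only other example is $K_{2k}$.
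\end{itemize}

Holes of logarithmic relative size are a known phenomenon. Axenovich, Sereni, Snyder and Weber \cite{ASSW} showed that a bipartite graph with parts of size $n$ and maximum degree $\Delta$ has a hole with sides of order $n\log\Delta/\Delta$, provided $\Delta$ is large and $n$ is large in terms of $\Delta$. They also showed by a random construction that this order is best possible. See also Ehard, Mohr and Rautenbach \cite{EMR}, and Radhakrishnan and Ta-Shma \cite{RT} for related bounds on dispersers. Lemma~\ref{lem:halving} is a statement of this type, and its proof is a greedy version of the double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, applied to blocks in place of vertices. Other results on cycles and the bipartite-hole-number are due to Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS}, Ellingham, Huang and Wei \cite{EHW}, Li, Liu and Tang \cite{LLT}, and Cheng and Tang \cite{CT}.

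\section{Preliminaries}

All graphs are finite and simple. If $F$ is a spanning subgraph of $G$, then $\Delta(F)$ is its maximum degree and $G-F$ is the graph on $V(G)$ with edge set $E(G)\setminus E(F)$. Passing to nonempty subsets of the two sides of a hole gives another hole. In particular, a graph with $\bhn(G)\le a$ has no $(a,a)$-hole.

The first lemma turns a large hole in $G-F$ into a hole in $G$.

\begin{lemma}\label{lem:halving}
Let $b,k,r$ be positive integers with $r2^r\le k$, and let $F$ be a spanning subgraph of $G$ with $\Delta(F)\le2k$. If $G-F$ has a $(5kb,5kb)$-hole, then $G$ has an $(rb,rb)$-hole.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be the hole in $G-F$, and split $X$ into $5k$ blocks of size $b$. Say that a vertex of $Y$ \emph{sees} a block if it has a neighbour in that block in $G$. All edges of $G$ between $X$ and $Y$ lie in $F$, so each vertex of $Y$ sees at most $2k$ blocks.

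We choose $r$ distinct blocks in turn, and after each choice we discard the vertices of $Y$ that see the chosen block. Since $r\le k$, at least $4k$ blocks are available at every step, so each vertex of $Y$ sees at most half of the available blocks. By double counting, some available block is seen by at most half of the remaining vertices of $Y$, and we choose that block.

At the end, the chosen blocks contain $rb$ vertices and at least $5kb/2^r\ge rb$ vertices of $Y$ remain. No edge of $G$ joins these two sets.
\end{proof}

The second lemma supplies the large hole. Its proof is the argument of Chv\'atal and Erd\H{o}s \cite{CE}, whose relevance to holes was noted in \cite{MY}. The statement also follows from the case $k=1$ of Theorem~\ref{thm:MY}.

\begin{lemma}\label{lem:cycle}
Let $x$ be a positive integer. Every non-Hamiltonian graph $G$ with $\delta(G)\ge3x$ has an $(x,x)$-hole.
\end{lemma}

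\begin{proof}
An end of a longest path has all its neighbours on the path, and the farthest of them closes a cycle with more than $3x$ vertices. Let $C$ be a longest cycle, let $K$ be the vertex set of a component of the graph induced on $V(G)\setminus V(C)$, and let $N$ be the set of vertices of $C$ with a neighbour in $K$.

Suppose that $|N|\le2x$. A vertex of $K$ has all its neighbours in $K\cup N$, so $|K|>x$. Also $|V(C)\setminus N|>x$, and no edge joins $K$ to $V(C)\setminus N$. This gives the hole.

Suppose that $|N|>2x$. Orient $C$ and write $v^+$ for the successor of $v$. If $u^+v^+$ were an edge for some distinct $u,v\in N$, we could go from $u$ through $K$ to $v$, backwards along $C$ to $u^+$, across to $v^+$, and forwards along $C$ to $u$. This cycle would be longer than $C$. Hence $\{v^+:v\in N\}$ is independent, and any two disjoint $x$-subsets of it form a hole.
\end{proof}

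\section{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:explicit}]
Put $r=\floor{\log_4(k+2)}\ge1$ and $b=\ceil{a/r}$. Then
$$
 r2^r\le\frac{4^r}{2}\le\frac{k+2}{2}\le k
 \qquad\text{and}\qquad
 k+2<4^{r+1}\le 16^r<e^{3r}.
$$

Let $\bhn(G)\le a$ and $\delta(G)\ge17kb$. Take a maximal family of edge-disjoint Hamilton cycles of $G$, possibly empty, and let $F$ be the spanning subgraph formed by their edges. Suppose that the family has fewer than $k$ members. Then $\Delta(F)\le2k$, so $G-F$ is a non-Hamiltonian graph of minimum degree at least $15kb$. By Lemma~\ref{lem:cycle} it has a $(5kb,5kb)$-hole, and by Lemma~\ref{lem:halving} the graph $G$ has an $(rb,rb)$-hole. As $rb\ge a$, this contradicts $\bhn(G)\le a$. Therefore
\[
 f(a,k)\le17kb\le17k\left(1+\frac ar\right)\le17k+\frac{51ak}{\log(k+2)}.\qedhere
\]
\end{proof}

\section{The lower bound}

We begin with a sparse graph that has no large balanced hole. The argument is a standard first-moment computation; compare \cite{ASSW,HLL}.

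\begin{lemma}\label{lem:random}
Let $d,h\ge1$ and $k\ge2$ be integers with $8d\log(k+2)\le hk$. Then some graph $R$ with $2d$ vertices and fewer than $kd$ edges has no $(h,h)$-hole.
\end{lemma}

\begin{proof}
Let $V$ be a set of size $2d$. Draw $kd-1$ ordered pairs from $V\times V$ uniformly and independently. Let $R$ have the drawn pairs as its edges, ignoring order, loops and repetitions.

Given disjoint $h$-sets $S,T\subseteq V$, each draw joins $S$ to $T$ with probability $h^2/(2d^2)$. Since $kd-1\ge kd/2$, the pair $(S,T)$ is a hole with probability
$$
 \left(1-\frac{h^2}{2d^2}\right)^{kd-1}\le\exp\left(-\frac{h^2k}{4d}\right)\le(k+2)^{-2h}.
$$
The hypothesis gives $d/h\le k/8$, so the number of such pairs is at most $\binom{2d}{h}^2\le(2ed/h)^{2h}\le k^{2h}$. (If $d<h$, there are none.) Thus the expected number of $(h,h)$-holes is less than $1$, and some outcome has no such hole.
\end{proof}

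\begin{proof}[Proof of the lower bound in Theorem \ref{thm:explicit}]
The graph $K_{2k}$ has bipartite-hole-number $1$ and minimum degree $2k-1$, whereas $k$ edge-disjoint Hamilton cycles use $2k$ edges at every vertex. Hence $f(a,k)\ge2k$.

Now put
$$
 h=\ceil{\frac a2},\qquad d=\floor{\frac{hk}{8\log(k+2)}}.
$$
It suffices to show that $f(a,k)>d$, since then $f(a,k)\ge d+1>ak/(16\log(k+2))$. This is clear if $d=0$. Otherwise, take $R$ from Lemma~\ref{lem:random}, and form $G$ by adding $d$ new vertices, each adjacent to all other vertices.

The graph $G$ has $3d\ge3$ vertices and $\delta(G)\ge d$. No new vertex lies in a hole, so $G$ has no $(h,h)$-hole and $\bhn(G)\le2h-1\le a$. A Hamilton cycle of $G$ has $3d$ edges, of which at most $2d$ meet the new vertices, so it uses at least $d$ edges of $R$. As $R$ has fewer than $kd$ edges, $G$ does not have $k$ edge-disjoint Hamilton cycles. Thus $f(a,k)>d$.
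\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem~\ref{thm:explicit} gives the upper bound with $C=51$. Since $\log(k+2)\le k$ for $k\ge2$, it also gives
\[
 a+k+\frac{ak}{\log(k+2)}\le k+\frac{2ak}{\log(k+2)}\le33f(a,k).\qedhere
\]
\end{proof}

\section{Concluding remarks}

The blocks in Lemma~\ref{lem:halving} account for both terms in the upper bound of Theorem~\ref{thm:explicit}. We use $5k$ blocks, we can afford about $\log k$ halvings, and the chosen blocks must contain $a$ vertices in total. Each block therefore has size about $\ceil{a/\log k}$, and the threshold has order $k\ceil{a/\log k}$. The linear term $k$ comes from the rounding.

Our constants were chosen to keep the arithmetic short. We make no claim to match the finer numerical degree condition that \cite{HLL} expresses through its max--min function, and we do not settle the question raised there of the best constant in the term $ak/\log k$.

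\section*{Declaration on the use of AI}
This note was written by an AI system.

\begin{thebibliography}{99}

\bibitem{ASSW}
M. Axenovich, J.-S. Sereni, R. Snyder and L. Weber, Bipartite independence number in graphs with bounded maximum degree, \emph{SIAM J. Discrete Math.} 35 (2021), 1136--1148; arXiv:2002.10930.

\bibitem{CT}
K. Cheng and Y. Tang, Extending two results on hamiltonian graphs involving the bipartite-hole-number, arXiv:2511.16099.

\bibitem{CE}
V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{Dirac}
G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{DMS}
N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, A generalization of Bondy's pancyclicity theorem, \emph{Combin. Probab. Comput.} 33 (2024), 554--563.

\bibitem{EMR}
S. Ehard, E. Mohr and D. Rautenbach, Biholes in balanced bipartite graphs, arXiv:2004.03245.

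\bibitem{EHW}
M. N. Ellingham, Y. Huang and B. Wei, Bipartite holes, degree sums and Hamilton cycles, arXiv:2511.00616.

\bibitem{HLL}
Y. Hu, C. Li and F. Liu, Edge-disjoint Hamilton cycles under a bipartite-hole condition, arXiv:2607.05027.

\bibitem{KST}
T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{LLT}
C. Li, F. Liu and Y. Tang, Cycles and paths through vertices whose degrees are at least the bipartite-hole-number, arXiv:2506.09750.

\bibitem{MY}
C. McDiarmid and N. Yolov, Hamilton cycles, minimum degree, and bipartite holes, \emph{J. Graph Theory} 86 (2017), 277--285; arXiv:1604.00888.

\bibitem{Ore}
O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960), 55.

\bibitem{RT}
J. Radhakrishnan and A. Ta-Shma, Bounds for dispersers, extractors, and depth-two superconcentrators, \emph{SIAM J. Discrete Math.} 13 (2000), 2--24.

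\end{thebibliography}

\end{document}
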